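\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,appendix}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proofoutline}{\noindent\emph{Proof Sketch. }}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\cT}{\mathcal{T}}
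\newcommand{\cR}{\mathcal{R}}
\newcommand{\PT}{\mathcal{P}_{\mathcal{T}}}
\newcommand{\PN}{\mathcal{P}_{\mathcal{T}^\perp}}
\newcommand{\PO}{\mathcal{P}_\Omega}
\newcommand{\rank}{\textup{\textsf{rank}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Strong Duality and Matrix Completion via One Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balcan, Liang, Woodruff and Zhang proved that a dual certificate closes the duality gap of $\ell_2$-regularized matrix factorization, and that matrix completion has such a certificate at a nearly optimal sample size. We give short, self-contained proofs of both results. The certificate comes from one application of the matrix Bernstein inequality, in a norm that shrinks at every step of the golfing scheme. We need no separate entrywise or row-norm concentration lemma, no near-isometry on the tangent space, and no least-squares correction. The sample bound improves slightly as a by-product.

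An independent short argument proves their robust PCA theorem without constructing a certificate, and allows a rank larger by a logarithmic factor.
\end{abstract}

\section{Introduction}

A factorization $\X=\A\B$ with inner dimension $r$ is the natural way to impose low rank, but it destroys convexity. Balcan, Liang, Woodruff and Zhang~\cite{BLWZ} showed that for objectives $H(\A\B)+\frac12\|\A\B\|_F^2$ with $H$ convex, the loss is often only apparent: if a suitable dual certificate exists, the problem has the same solution as its convex bi-dual. Their main application is matrix completion, and most of the work there goes into showing that the certificate exists.

Their construction follows Chen's analysis~\cite{Chen} of the golfing scheme of Gross~\cite{Gross}. It imports four concentration lemmas, runs coupled recursions for three norms of a residual, and repairs the resulting approximate certificate with a Neumann series. Two recent papers~\cite{Hariri,Yan} reach the optimal sample size for the closely related nuclear norm certificate, using trace moments and U-statistics respectively. All of these proofs also establish that sampling is well conditioned on the tangent space. We show that the theorem of~\cite{BLWZ} needs much less.

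\subsection{Our Results}

Throughout, $n=\max\{n_1,n_2\}$. We first reprove the general duality theorem, \cite[Theorem 3.3]{BLWZ}.

\medskip
\noindent\textbf{Theorem~\ref{thm:duality} (Strong Duality. Informal).}
\emph{If a dual certificate exists, then the factorization problem, its dual and its bi-dual have the same value, and the factorization problem and the bi-dual have the same unique solution.}

\medskip
Our main contribution is the proof of the next statement, which contains \cite[Theorems 4.1 and 4.2]{BLWZ}. Table~\ref{tab} compares it with earlier proofs.

\medskip
\noindent\textbf{Theorem~\ref{thm:mc} (Matrix Completion. Informal).}
\emph{For a $\mu$-incoherent matrix of rank $r$ and condition number $\kappa$, strong duality and exact recovery hold with high probability given $O((\kappa^2+\log n)\mu rn\log n)$ random entries.}

\begin{table}[tb]
\caption{Certificates for matrix completion under standard incoherence. Rows marked $\dagger$ concern the nuclear norm, for which $\kappa$ plays no role.}
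\label{tab}
\centering\small
\begin{tabular}{c|c|p{7.6cm}}
\hline
Work & Samples$/(\mu rn\log n)$ & Ingredients\\
\hline\hline
\cite{Chen}$^\dagger$ & $\log n$ & Golfing; four concentration lemmas\\
\hline
\cite{BLWZ} & $\kappa^2\log_{2\kappa}n$ & Golfing; four concentration lemmas; Neumann series\\
\hline
\cite{DC}$^\dagger$ & $\log(2\mu r)$ & Golfing; leave-one-out analysis\\
\hline
\cite{Hariri}$^\dagger$ & $1$ & Neumann series; trace moments; cumulant expansion\\
\hline
\cite{Yan}$^\dagger$ & $1$ & U-statistics; noncommutative Rosenthal inequality; matrix Chernoff bound; least-squares correction\\
\hline
Ours & $\kappa^2+\log n$ & Golfing; one use of the matrix Bernstein inequality\\
\hline
\end{tabular}
\end{table}

\medskip
For bounded $\kappa$ our bound, like the one in~\cite{BLWZ}, is a factor $\log n$ above the rate of~\cite{Hariri,Yan}; we do not recover that rate. The last result contains \cite[Theorem 5.1]{BLWZ}, which has $\log^2n$ in place of $\log n$.

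\medskip
\noindent\textbf{Theorem~\ref{thm:rpca} (Robust PCA. Informal).}
\emph{The bi-dual separates an incoherent matrix of rank $O(\min\{n_1,n_2\}/(\mu\log n))$ from arbitrary errors on a small constant fraction of randomly chosen entries.}

\subsection{Our Techniques}

\noindent\textbf{One Norm.}
Golfing replaces a matrix by an estimate from fresh samples and passes the error $\Y$ to the next round. Earlier analyses track several norms of the projection $\PT\Y$ onto the tangent space, and bound the spectral norm of $\Y$ at the end. We instead track $\Y$ itself, in a norm that includes the spectral norm. The entries, rows and columns of $\PT\Y$ are then bounded \emph{deterministically}, and these bounds are exactly what Bernstein's inequality needs to shrink the same norm again.

\medskip
\noindent\textbf{Exactness from the Same Estimate.}
Finitely many rounds leave a small remainder, usually removed by inverting the sampling operator on the tangent space. But every matrix unit also lies in the unit ball of our norm. So we run the same rounds from each matrix unit, and the remainder is absorbed into the left side of one inequality.

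\medskip
\noindent\textbf{Two Test Matrices.}
The bi-dual regularizer is defined as a maximum. Evaluating it at two explicit matrices proves strong duality, with no analysis of critical points.

\medskip
\noindent\textbf{Other Techniques.}
For robust PCA we show directly that the corrupted positions carry little of the $\ell_1$ mass of any perturbation, up to a term that the regularizer pays for. A comparison theorem for Rademacher sums reduces this to two bounds on a single random sign matrix. Appendix~\ref{app:related} credits the ideas we borrow.

\section{Preliminaries}

Matrices are real and of size $n_1\times n_2$ unless stated otherwise, with $n\ge2$ and $N=n_1n_2$. We write $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_F$ for the spectral, nuclear and Frobenius norms, and $\|\cdot\|_1$, $\|\cdot\|_\infty$ for the entrywise norms. The matrix unit at position $a=(i,j)$ is $\E_a=\e_i\e_j^T$. A set $\Omega$ of positions is identified with the space of matrices supported on it, so $\Omega^\perp$ consists of the matrices vanishing on $\Omega$. By $\Omega\sim\textsf{Uniform}(m)$ we mean a uniformly random set of $m$ positions.

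A rank-$r$ matrix with skinny SVD $\U\mathbf{\Sigma}\V^T$ has tangent space $\cT=\{\U\X^T+\Y\V^T\}$, and
\[
\PN\Y=(\I-\U\U^T)\Y(\I-\V\V^T),\qquad\text{so that}\qquad\|\PN\Y\|\le\|\Y\|.
\]
It is \emph{$\mu$-incoherent} if $\|\U^T\e_i\|_2^2\le\mu r/n_1$ and $\|\V^T\e_j\|_2^2\le\mu r/n_2$ for all $i,j$; necessarily $\mu\ge1$. With $\nu=\mu r/\min\{n_1,n_2\}$ this gives
\begin{equation}\label{eq:inc}
\|\U^T\e_i\|_2\le\sqrt\nu,\qquad\|\V^T\e_j\|_2\le\sqrt\nu,\qquad\nu N=\mu rn.
\end{equation}
Finally, following~\cite{BLWZ}, let
\[
\|\M\|_r^2=\sum_{i=1}^r\sigma_i^2(\M),\qquad\|\X\|_{r*}=\max_\M\ \ip\M\X-\tfrac12\|\M\|_r^2 .
\]

\section{$\ell_2$-Regularized Matrix Factorizations: Duality by Direct Comparison}

Let $H$ be closed and convex, with conjugate $H^*$. The primal problem, its Lagrangian dual and its bi-dual are
\begin{align*}
&(\textbf{P})&&\min_{\A\in\R^{n_1\times r},\,\B\in\R^{r\times n_2}}H(\A\B)+\tfrac12\|\A\B\|_F^2,\\
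&(\textbf{D1})&&\max_{\bL}\ -H^*(\bL)-\tfrac12\|\bL\|_r^2,\\
&(\textbf{D2})&&\min_\X\ J(\X),\qquad J(\X)=H(\X)+\|\X\|_{r*}.
\end{align*}

\begin{lemma}\label{lem:test}
\textup{(a)} $\|\X\|_{r*}\ge\frac12\|\X\|_F^2$, with equality if $\rank(\X)\le r$.

\noindent\textup{(b)} If $\X$ has rank $r$ and tangent space $\cT$, then for all $\D$,
\[
\|\X+\D\|_{r*}\ge\tfrac12\|\X\|_F^2+\ip\X\D+\sigma_r(\X)\|\PN\D\|_* .
\]
\end{lemma}

\begin{proof}
For (a), take $\M=\X$ in the definition. If $\rank(\X)\le r$, von Neumann's trace inequality gives $\ip\M\X\le\|\M\|_r\|\X\|_F\le\frac12\|\M\|_r^2+\frac12\|\X\|_F^2$ for every $\M$, whence equality.

If $\W\in\cT^\perp$ and $\|\W\|\le\sigma_r(\X)$, the $r$ largest singular values of $\X+\W$ are those of $\X$, so
\begin{equation}\label{eq:top}
\|\X+\W\|_r=\|\X\|_F .
\end{equation}
For (b), take $\M=\X+\W$, where $\W$ is $\sigma_r(\X)$ times the polar factor of $\PN\D$.
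\end{proof}

\begin{theorem}[Strong Duality]\label{thm:duality}
Let $\widetilde\X=\widetilde\A\widetilde\B$ and $\cT=\{\widetilde\A\X^T+\Y\widetilde\B\}$. Suppose that $\widetilde\bL$ satisfies
\[
\textup{(1)}\ \widetilde\bL\in\partial H(\widetilde\X),\qquad
\textup{(2)}\ \PT(-\widetilde\bL)=\widetilde\X,\qquad
\textup{(3)}\ \|\PN\widetilde\bL\|<\sigma_r(\widetilde\X).
\]
Then \textup{(\textbf{P})}, \textup{(\textbf{D1})} and \textup{(\textbf{D2})} have the same value, and $\widetilde\bL$ solves \textup{(\textbf{D1})}. Moreover, $\widetilde\X$ is the only solution of \textup{(\textbf{D2})} and the only optimal product $\A\B$ in \textup{(\textbf{P})}.
\end{theorem}

\begin{proof}
By (3), $\widetilde\X$ has rank $r$, so $\cT$ is its tangent space. By (2), $-\widetilde\bL=\widetilde\X+\W$ with $\W\in\cT^\perp$. For $\D\ne0$, condition (1) and Lemma~\ref{lem:test}(a) give
\[
J(\widetilde\X+\D)-J(\widetilde\X)\ge\|\widetilde\X+\D\|_{r*}-\tfrac12\|\widetilde\X\|_F^2-\ip{\widetilde\X}\D-\ip\W{\PN\D}.
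\]
If $\PN\D\neq0$, the right side is at least $(\sigma_r(\widetilde\X)-\|\W\|)\|\PN\D\|_*>0$ by Lemma~\ref{lem:test}(b). Otherwise it is at least $\frac12\|\D\|_F^2>0$ by Lemma~\ref{lem:test}(a). So $\widetilde\X$ is the only minimizer of $J$. By Lemma~\ref{lem:test}(a), (\textbf{P}) minimizes $J$ over matrices of rank at most $r$, so it has the same value and solution.

For all $\X$ and $\bL$, the definitions of $H^*$ and $\|\cdot\|_{r*}$ give
\[
H(\X)\ge\ip\bL\X-H^*(\bL),\qquad\|\X\|_{r*}\ge-\ip\bL\X-\tfrac12\|\bL\|_r^2 .
\]
Their sum is weak duality. At $(\widetilde\X,\widetilde\bL)$ the first is an equality by (1), and the second by \eqref{eq:top}.
\end{proof}

\section{Matrix Completion}

Here $H$ is the indicator function of $\{\X:\PO\X=\PO\X^*\}$.

\begin{theorem}[Matrix Completion]\label{thm:mc}
Let $\X^*$ be $\mu$-incoherent of rank $r$, with $\kappa=\sigma_1(\X^*)/\sigma_r(\X^*)$. Let $\Omega\sim\textup{\textsf{Uniform}}(m)$, where
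\begin{equation}\label{eq:m}
m\ge c\,(\kappa^2+\log n)\,\mu rn\log n
\end{equation}
for a large absolute constant $c$. With probability at least $1-n^{-10}$, strong duality holds and $\X^*$ is the unique solution of each of
\[
\min_{\X=\A\B}\tfrac12\|\X\|_F^2\ \ \textup{s.t.}\ \ \PO\X=\PO\X^*,\qquad\qquad
\min_\X\|\X\|_{r*}\ \ \textup{s.t.}\ \ \PO\X=\PO\X^* .
\]
\end{theorem}

The hypothesis $m\ge c'\kappa^2\mu rn\log n\log_{2\kappa}n$ of~\cite{BLWZ} implies \eqref{eq:m} when $c'$ is large. Indeed, $\log(2\kappa)\le\kappa$. So if $2\kappa\le n$, then $\kappa^2+\log n\le2\kappa^2\log_{2\kappa}n$. If $2\kappa>n$, their hypothesis demands $m\ge\frac{c'}2n^2\log^2n>N$ and is never met.

The theorem rests on the following lemma, in which $\cT$ is the tangent space of $\X^*$.

\begin{lemma}\label{lem:null}
Under the hypotheses of Theorem~\ref{thm:mc}, with probability at least $1-n^{-10}$,
\[
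|\ip{\X^*}\D|\le\tfrac12\sigma_r(\X^*)\|\PN\D\|_*\qquad\text{for all }\D\in\Omega^\perp .
\]
\end{lemma}

\begin{proofoutline}
Each batch of samples turns a matrix $\Y$ into a smaller one $\Y'$ with $\ip{\Y'}\D=\ip\Y{\PT\D}$. We iterate from $\X^*$ and from every matrix unit. The full proof is in Appendix~\ref{app:mc}.
\end{proofoutline}

\begin{proof}[Proof of Theorem~\ref{thm:mc}]
By Lemma~\ref{lem:null}, the map $\PN\D\mapsto-\ip{\X^*}\D$ is a well-defined linear functional on $\PN(\Omega^\perp)$, of norm at most $\frac12\sigma_r(\X^*)$ with respect to $\|\cdot\|_*$. By the Hahn--Banach theorem it is represented by some $\W$ with $\|\W\|\le\frac12\sigma_r(\X^*)$. Then $\widetilde\bL=-\X^*-\PN\W$ is orthogonal to $\Omega^\perp$, so $\widetilde\bL\in\Omega=\partial H(\X^*)$. Conditions (2) and (3) are immediate, and Theorem~\ref{thm:duality} applies.
\end{proof}

\section{Robust Principal Component Analysis}

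We now observe $\X^*+\Sp^*$ with $\Sp^*$ sparse, and take $H(\X)=\lambda\|\X^*+\Sp^*-\X\|_1$. This section is independent of the previous one.

\begin{theorem}[Robust PCA]\label{thm:rpca}
There are absolute constants $c,\rho_r,\rho_s>0$ with the following property. Let $\X^*$ be $\mu$-incoherent of rank $r$, with $\|\X^*\|_\infty\le\sqrt{\mu r/N}\,\sigma_r(\X^*)$. Let $\Omega\sim\textup{\textsf{Uniform}}(m)$ and $\lambda=\sigma_r(\X^*)/\sqrt n$, and suppose that
\[
r\le\rho_r\frac{\min\{n_1,n_2\}}{\mu\log n},\qquad m\le\rho_sN .
\]
With probability at least $1-cn^{-10}$, for every $\Sp^*$ supported on $\Omega$, the pair $(\X^*,\Sp^*)$ is the unique minimizer of $\|\X\|_{r*}+\lambda\|\Sp\|_1$ subject to $\X+\Sp=\X^*+\Sp^*$.
\end{theorem}

\begin{proof}
In Appendix~\ref{app:rpca} we show that, with the stated probability,
\begin{equation}\label{eq:l1}
\|\PO\D\|_1\le\tfrac18\|\D\|_1+\tfrac14\sqrt n\,\|\PN\D\|_*\qquad\text{for all }\D .
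\end{equation}
We have $\|\Sp^*-\D\|_1\ge\|\Sp^*\|_1+\|\D\|_1-2\|\PO\D\|_1$. Also $\|\X^*\|_\infty\le\sqrt\nu\,\lambda\le\lambda/2$ when $\rho_r$ is small. By Lemma~\ref{lem:test} and \eqref{eq:l1}, moving to $(\X^*+\D,\Sp^*-\D)$ therefore raises the objective by at least
\[
-\tfrac\lambda2\|\D\|_1+\sigma_r(\X^*)\|\PN\D\|_*+\lambda\left(\tfrac34\|\D\|_1-\tfrac12\sqrt n\,\|\PN\D\|_*\right)\ge\tfrac\lambda4\|\D\|_1 .\qedhere
\]
\end{proof}

\appendices

\section{Other Related Work}\label{app:related}

\noindent\textbf{Strong Duality.}
The work closest to Theorem~\ref{thm:duality} is that of Grussler, Rantzer and Giselsson~\cite{GRG}. They show that a dual solution with a gap after its $r$-th singular value closes the duality gap and determines the solution. Theorem~\ref{thm:duality} is in substance their criterion in the form used by~\cite{BLWZ}. Our proof is a direct verification, which needs neither Fenchel's duality theorem nor a description of the subdifferential of $\|\cdot\|_{r*}$.

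\medskip
\noindent\textbf{Matrix Completion.}
Dual certificates for this problem originate with Cand\`es and Recht~\cite{CR}. The golfing scheme, including the use of batches of unequal size, is due to Gross~\cite{Gross}. Recht~\cite{Recht} gave the standard treatment for entry sampling, with the reduction to sampling with replacement. The proof closest to ours is Chen's~\cite{Chen}, from which we take the idea that row and column norms govern the variance. Yan et al.~\cite{Yan} also iterate a single norm, built from the rows, columns and entries of the tangent residual, and they use a separate bound for conditioning on $\cT$. What we add is the norm \eqref{eq:norm} on the unprojected error, and the use of matrix units as further starting points. Absorbing a remainder of the same kind as the quantity being bounded is a familiar device from the proof of the open mapping theorem.

\medskip
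\noindent\textbf{Robust PCA.}
The proof in~\cite{BLWZ} adapts that of Cand\`es, Li, Ma and Wright~\cite{CLMW}, which combines golfing, least squares and a derandomization of signs. We instead follow the way Talagrand~\cite{Tal} and Cohen and Peng~\cite{CP} compare an $\ell_1$ norm with its restriction to random coordinates. Symmetrization and contraction are also standard in noisy matrix completion; see, e.g.,~\cite{NW}.

\section{Proof of Lemma~\ref{lem:null}}\label{app:mc}

The only probabilistic tool is the matrix Bernstein inequality.

\begin{fact}[{\cite[Corollary 6.2.1]{Tropp}}]\label{fact:bern}
Let $\M_1,\dots,\M_\ell$ be independent copies of a random $d_1\times d_2$ matrix $\M$ with $\|\M\|\le L$ and $\|\Ex\M\M^T\|,\|\Ex\M^T\M\|\le v$. Then for all $\theta>0$,
\[
\Pr\Big(\Big\|\frac1\ell\sum_{t}\M_t-\Ex\M\Big\|\ge\theta\Big)\le(d_1+d_2)\exp\Big(-\frac{\ell\theta^2}{2v+4L\theta/3}\Big).
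\]
\end{fact}

Let $\U\mathbf{\Sigma}\V^T$ be the skinny SVD of $\X^*$, and define
\begin{equation}\label{eq:norm}
\tn\Y=\max\Big\{\|\Y\|,\ \ \max_i\frac{\|\e_i^T\Y\V\|_2}{\sqrt\nu},\ \ \max_j\frac{\|\U^T\Y\e_j\|_2}{\sqrt\nu}\Big\}.
\end{equation}
By \eqref{eq:inc}, every member of
\[
\mathcal{G}=\{\X^*/\sigma_1(\X^*)\}\cup\{\E_a:a\in[n_1]\times[n_2]\}
\]
has $\tn\cdot\le1$. For a batch $a_1,\dots,a_\ell$ of independent uniform positions, the sampling error is
\[
\cR\Z=\Z-\frac N\ell\sum_{t=1}^\ell\Z_{a_t}\E_{a_t}.
\]

\begin{lemma}\label{lem:step}
Fix $\Y$ and $0<\theta\le1$. If $\ell\ge240\,\theta^{-2}\nu N\log n$, then $\tn{\cR\PT\Y}\le\theta\tn\Y$ with probability at least $1-5n^{-18}$.
\end{lemma}

\begin{proof}
We may assume $\tn\Y=1$. Put
\[
\Z=\PT\Y=\Y\V\V^T+\U\U^T\Y-\U\U^T\Y\V\V^T .
\]
By \eqref{eq:inc} and \eqref{eq:norm}, each of the three terms has entries at most $\nu$ in absolute value, so $\|\Z\|_\infty\le3\nu$. Grouping the last two terms gives
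\[
\|\e_i^T\Z\|_2\le\|\e_i^T\Y\V\|_2+\|\U^T\e_i\|_2\|\Y\|\le2\sqrt\nu .
\]
By symmetry, the columns of $\Z$ obey the same bound.

The norm \eqref{eq:norm} is the maximum of $\|\mathcal{L}(\cdot)\|$ over at most $2n+1$ linear maps $\mathcal{L}$: the identity, one map for each row, and one for each column. Fix one of them and let $\M=N\Z_a\mathcal{L}(\E_a)$, with $a$ uniform. Then $\mathcal{L}(\cR\Z)=\Ex\M-\frac1\ell\sum_t\M_t$. Since $\|\mathcal{L}(\E_a)\|\le1$, we have $\|\M\|\le3\nu N$.

For the identity map, $\Ex\M\M^T$ and $\Ex\M^T\M$ are diagonal, and their entries are $N$ times the squared row and column norms of $\Z$. For the map of row $i$, we have $\M=0$ unless $a$ lies in that row, so $\Ex\|\M\|^2\le N\|\e_i^T\Z\|_2^2$. The same holds for columns. In every case Fact~\ref{fact:bern} applies with $L=3\nu N$ and $v=4\nu N$. The total failure probability is at most
\[
(2n+1)\cdot2n\exp\Big(-\frac{\ell\theta^2}{12\nu N}\Big)\le5n^{-18}.\qedhere
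\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:null}]
Generate $\Omega$ by drawing $m$ independent uniform positions and adding uniformly random new ones until $m$ distinct positions are present. By symmetry, $\Omega\sim\textsf{Uniform}(m)$.

Let $b=\lceil2\log_2n\rceil$, $\theta_1=1/(6\kappa)$ and $\theta_2=\dots=\theta_b=1/2$. By \eqref{eq:m}, the $m$ draws contain disjoint batches of sizes $\lceil240\,\theta_k^{-2}\nu N\log n\rceil$ for $k\le b$. Call their sampling errors $\cR_1,\dots,\cR_b$. For each $\Y_0\in\mathcal{G}$, set
\[
\Y_k=\cR_k\PT\Y_{k-1}.
\]
Batch $k$ is independent of $\Y_{k-1}$, so Lemma~\ref{lem:step} applies at each step. Except with probability $(n^2+1)b\cdot5n^{-18}\le20n^{-15}\le n^{-10}$, we thus have
\[
\|\Y_k\|\le\tn{\Y_k}\le\frac{2^{-k}}{3\kappa}\qquad\text{for all }\Y_0\in\mathcal{G}\text{ and }1\le k\le b .
\]

Now let $\D\in\Omega^\perp$, and put $s=\max_{\Y_0\in\mathcal{G}}|\ip{\Y_0}{\PT\D}|$. Because $\mathcal{G}$ contains the matrix units, $\|\PT\D\|_1\le n^2s$. Because $\cR_k$ changes only entries in $\Omega$,
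\[
\ip{\Y_{k-1}}{\PT\D}=\ip{\PT\Y_{k-1}}\D=\ip{\Y_k}\D=\ip{\Y_k}{\PN\D}+\ip{\Y_k}{\PT\D}.
\]
Summing over $k$, and using $\|\Y_b\|_\infty\le\|\Y_b\|\le1/(3n^2)$, we get
\[
|\ip{\Y_0}{\PT\D}|\le\sum_{k=1}^b\|\Y_k\|\,\|\PN\D\|_*+\|\Y_b\|_\infty\|\PT\D\|_1\le\frac{\|\PN\D\|_*}{3\kappa}+\frac s3 .
\]
Maximizing over $\Y_0\in\mathcal{G}$ gives $s\le\|\PN\D\|_*/(2\kappa)$. Finally, $\X^*\in\cT$, so $|\ip{\X^*}\D|\le\sigma_1(\X^*)\,s$.
\end{proof}

\section{Proof of Inequality \eqref{eq:l1}}\label{app:rpca}

We use two general facts. Let $\varepsilon_a$ be independent uniform signs.

\begin{fact}[Symmetrization and contraction {\cite[Lemma 6.3, Theorem 4.12]{LT}}]\label{fact:LT}
Let $\phi:\R_+\to\R_+$ be convex and nondecreasing, let $\mathcal{K}\subset\R^N$ be bounded, and let $\delta_a$ be independent $\textup{\textsf{Ber}}(p)$ variables, independent of the signs. Then
\[
\Ex\phi\Big(\sup_{x\in\mathcal{K}}\Big|\sum_a(\delta_a-p)|x_a|\Big|\Big)
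\le\Ex\phi\Big(2\sup_{x\in\mathcal{K}}\Big|\sum_a\varepsilon_a\delta_a|x_a|\Big|\Big)
\le\Ex\phi\Big(4\sup_{x\in\mathcal{K}}\Big|\sum_a\varepsilon_a\delta_ax_a\Big|\Big).
\]
\end{fact}

\begin{fact}[{\cite[Theorem 4.4.5]{Ver}}]\label{fact:norm}
If $\G$ has independent centered entries with $\Ex\exp(\G_a^2/K^2)\le2$, then $\|\G\|\le CK(\sqrt{n_1}+\sqrt{n_2}+t)$ with probability at least $1-2e^{-t^2}$, where $C$ is an absolute constant.
\end{fact}

\begin{proof}[Proof of \eqref{eq:l1}]
Let $p\le1/16$ be an absolute constant, chosen below. We first treat the Bernoulli set $\Omega'=\{a:\delta_a=1\}$. Put $\G_a=\varepsilon_a\delta_a$ and
\begin{gather*}
\mathcal{K}=\big\{\D:\tfrac1{16}\|\D\|_1+\tfrac14\sqrt n\,\|\PN\D\|_*\le1\big\},\\
F=\sup_{\D\in\mathcal{K}}\Big|\sum_a(\delta_a-p)|\D_a|\Big|,\qquad\Gamma=\sup_{\D\in\mathcal{K}}|\ip\G\D| .
\end{gather*}
If $F\le1$, then \eqref{eq:l1} holds for $\Omega'$ by homogeneity. Always $\Gamma\le16$, since $\|\G\|_\infty\le1$. So Fact~\ref{fact:LT} with $\phi(x)=\max\{x-\frac12,0\}$ gives
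\[
\Pr(F>1)\le2\,\Ex\phi(F)\le2\,\Ex\phi(4\Gamma)\le128\Pr(\Gamma>1/8).
\]
From $\ip\G\D=\ip{\PT\G}\D+\ip\G{\PN\D}$ we obtain
\[
\Gamma\le\max\big\{16\|\PT\G\|_\infty,\ 4\|\G\|/\sqrt n\big\}.
\]
By \eqref{eq:inc}, $\|\PT\E_a\|_F^2\le2\nu$. Hoeffding's inequality for $(\PT\G)_a=\ip\G{\PT\E_a}$ then yields
\[
\Pr(\|\PT\G\|_\infty>2^{-7})\le2n^2\exp(-2^{-16}/\nu)\le2n^{-10},
\]
as $\nu\log n\le\rho_r$ and $\rho_r$ is small. Fact~\ref{fact:norm} applies with $K=(\log(1+1/p))^{-1/2}$ and $t=4\sqrt n$. Choosing $p$ so that $6CK\le1/32$, we get $\Pr(\|\G\|>\sqrt n/32)\le2n^{-10}$. Hence \eqref{eq:l1} fails for $\Omega'$ with probability at most $512n^{-10}$.

Finally, take $\rho_s=p/2$. Since $N\ge1/\nu\ge(\log2)/\rho_r$, we have $pN\ge8$ for small $\rho_r$. Chebyshev's inequality then gives $\Pr(|\Omega'|\ge m)\ge1/2$. Conditioned on this event, a random $m$-subset of $\Omega'$ has law $\textsf{Uniform}(m)$, and \eqref{eq:l1} passes to subsets. So \eqref{eq:l1} fails for $\Omega$ with probability at most $1024n^{-10}$.
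\end{proof}

\end{document}
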